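\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title[Involutions generate the plane Cremona group]{The plane Cremona group over any field is generated by involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the plane Cremona group over an arbitrary field is generated by involutions, and we determine its abelianisation when the field is imperfect.
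\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and let $\Bir_k(\PP^2)$ be the plane Cremona group over $k$.

If $k$ is algebraically closed, the Noether--Castelnuovo theorem \cite{Cas01} says that the linear maps and one quadratic involution generate $\Bir_k(\PP^2)$. It follows that the group is generated by involutions. The Noether--Castelnuovo theorem fails over every other field, but Lamy and Schneider proved that this consequence still holds if $k$ is perfect \cite{LS24}. The statement is special to dimension two: it is false for $\Bir_\Q(\PP^3)$ and for $\Bir_{\mathbb C}(\PP^n)$ with $n\geq4$ \cite{LSh24}.

This leaves the imperfect fields, which include $\FF_p(t)$ and the function fields of all varieties of positive dimension in characteristic $p$. Applying \cite{LS24} to the perfect closure does not help, since the resulting involutions need not be defined over $k$. Over $k$ itself, base-points can be inseparable, and blowing them up yields surfaces that are regular but not smooth. Bernasconi, Fanelli, Schneider and Zimmermann established the Sarkisov program for such surfaces, and deduced generation by involutions when $k$ is separably closed of characteristic at least $3$ \cite[Theorem G]{BFSZ}. We settle the question for all fields.

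\begin{Thm}\label{thm main}
Let $k$ be a field.
\begin{enumerate}
\item\label{main1} The group $\Bir_k(\PP^2)$ is generated by involutions.
\item\label{main2} If $k$ is infinite, it is generated by de Jonqui\`eres, Geiser and Bertini involutions $($see Definition~$\ref{def N})$.
\item\label{main3} If $k$ is imperfect, then
\[\Bir_k(\PP^2)/[\Bir_k(\PP^2),\Bir_k(\PP^2)]\simeq\bigoplus_{k}\Z/2\Z.\]
\end{enumerate}
\end{Thm}

Our proof treats all infinite fields and all characteristics at once. For finite fields, statement (\ref{main1}) is contained in \cite{LS24} and we quote it. It was known that the abelianisation in (\ref{main3}) is infinite \cite[Theorem E]{BFSZ}.

The following consequence is new in positive characteristic even if $k$ is algebraically closed, because the fields $k(t)$ and $k(s,t)$ are then imperfect.

\begin{Cor}\label{cor higher}
Over any field, every Cremona transformation of $\PP^3$ that preserves a pencil of planes is a product of involutions preserving this pencil. The same holds in $\PP^4$ for the family of planes containing a given line.
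\end{Cor}

From \cite{LS24} we take the strategy of decomposing a map into Sarkisov links, of producing Geiser involutions by blowing up auxiliary points, and of using reflections on conic bundles. We do not use Galois orbits, equations for del Pezzo surfaces or their automorphism groups. Instead, we attach to each rational Mori fibre space a class of birational maps to $\PP^2$, well defined up to products of involutions, and show that all links respect these classes. For del Pezzo surfaces this becomes a computation in the Picard group. For conic bundles it follows from a descent on the degree of the base-point, modelled on the reduction of denominators by Cassels \cite{Cas64}.

Section~\ref{sec basic} collects the results we quote and sets up the equivalence relation on maps to $\PP^2$. Sections~\ref{sec dP} and~\ref{sec cb} deal with links between del Pezzo surfaces and between conic bundles respectively. Section~\ref{sec end} contains the proofs of Theorem~\ref{thm main} and Corollary~\ref{cor higher}.

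\section{Basic notions}\label{sec basic}

\subsection{Regular surfaces and Sarkisov links}

Until the end of Section~\ref{sec cb}, the field $k$ is infinite. All maps are defined over $k$. A {\em surface} is a regular projective surface that is birational to $\PP^2$ over $k$. Its rational points are dense, and they are smooth points. The degree of a closed point is the degree of its residue field over $k$, and intersection numbers are taken over $k$. We write $\kappa_S=-K_S$, call $\kappa_S^2$ the {\em degree} of $S$, and often denote a divisor class and its pull-backs by the same letter.

We use the standard birational geometry of regular surfaces, as recalled in \cite[\S\S2--3]{BFSZ}. The blow-up of a point $p$ of degree $d$ has exceptional curve $E\simeq\PP^1_{k(p)}$, with $E^2=K\cdot E=-d$. Any integral curve with $E^2<0$ and $K\cdot E<0$ arises in this way. Birational morphisms are compositions of blow-ups, and birational maps can be resolved by blow-ups. In particular, the Picard group of a surface is a lattice with non-degenerate intersection form.

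A {\em Mori fibre space} is either a surface $X$ of Picard rank $1$ with $\kappa_X$ ample, or a {\em conic bundle}. By the latter we mean a contraction $\pi\colon X\to\PP^1$ from a surface of Picard rank $2$ with $\kappa_X$ relatively ample. The {\em Sarkisov links} are the following maps between Mori fibre spaces.
\begin{itemize}
\item Types I and III: a blow-up that turns a surface of Picard rank $1$ into a conic bundle, and its inverse.
\item Type II: a map $X\leftarrow T\to X'$ given by two blow-ups with distinct exceptional curves. Either $X$ and $X'$ have Picard rank $1$ and $\kappa_T$ is ample, or they are conic bundles and the map commutes with the projections. In the second case the link is called an {\em elementary transformation}.
\item Type IV: the exchange of two conic bundle structures on one surface.
\end{itemize}
If $T$ has Picard rank $2$ and $\kappa_T$ is ample, the two extremal contractions of $T$ form a link. Over perfect fields, the next result is due to Iskovskikh \cite{Isk96}.

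\begin{Thm}[{\cite[Theorems A, B and C]{BFSZ}}]\label{thm BFSZ}\leavevmode
\begin{enumerate}
\item\label{B1} Every birational map between Mori fibre spaces is a composition of links and isomorphisms of Mori fibre spaces.
\item\label{B2} A Mori fibre space of Picard rank $1$ is geometrically normal. It is $\PP^2$, a quadric in $\PP^3$, or a surface of degree $6$ or $5$.
\item\label{B3} A conic bundle is either a Hirzebruch surface $\FF_n$, or it has degree $5$ or $6$ and ample anticanonical class.
\item\label{B4} A link of type I blows up a point of degree $1$ or $4$ in $\PP^2$, or a point of degree $2$ in a quadric. The only link of type IV exchanges the rulings of $\FF_0$.
\end{enumerate}
\end{Thm}

\subsection{Del Pezzo surfaces}

In this article, a {\em del Pezzo surface} is a {\em geometrically normal} surface $S$ with $\kappa_S$ ample. Then $S_{\bar k}$ is a rational normal Gorenstein del Pezzo surface, so the following holds in every characteristic \cite{Dem80,HW81}. The singularities of $S_{\bar k}$ are Du Val. If $\kappa_S^2\geq3$, then $\kappa_S$ is very ample and $S_{\bar k}$ contains only finitely many lines. If $\kappa_S^2=2$, then $|\kappa_S|$ defines a finite morphism of degree $2$ onto $\PP^2$. If $\kappa_S^2=1$, then $|2\kappa_S|$ defines a finite morphism of degree $2$ onto a quadric that is geometrically the cone over a smooth conic.

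\begin{Lem}\label{lem dP}
Let $S$ be a del Pezzo surface of degree $n$.
\begin{enumerate}
\item\label{dP1} If $S\to X$ is a birational morphism of surfaces, then $X$ is del Pezzo.
\item\label{dP2} If $n\geq3$, the blow-up of $S$ in a general rational point is del Pezzo.
\item\label{dP3} If $n\leq2$ and $S$ has Picard rank at least $2$, the above double cover is separable. Its covering involution $\gamma$ acts on $\Pic(S)$ by
\[\gamma^*D=\tfrac{2}{n}(D\cdot\kappa_S)\,\kappa_S-D.\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The class $\kappa_X$ is the push-forward of an ample class, so it is ample by the Nakai--Moishezon criterion. The surface $X_{\bar k}$ is Cohen--Macaulay and normal outside a finite set, hence normal.

(2) Let $e$ be the exceptional curve above a rational point that lies on no line of $S_{\bar k}$. The class $\kappa_S-e$ defines the projection from this point. It is base-point free and has positive degree on every curve, so it is ample.

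(3) Let $\phi\colon S\to W$ be the double cover. Every Weil divisor on $W$ is $\Q$-Cartier and numerically proportional to a hyperplane section. Thus $\phi^*\phi_*D$ is proportional to $\kappa_S$ for every divisor $D$. If $\phi$ were purely inseparable, then $\phi^*\phi_*C$ would be a positive multiple of $C$ for every integral curve $C$, and $S$ would have Picard rank $1$. So $\phi$ is separable, and its involution $\gamma$ is an automorphism because $S$ is normal. Now $D+\gamma^*D=\phi^*\phi_*D$ is proportional to $\kappa_S$, and intersecting with $\kappa_S$ gives the coefficient.
\end{proof}

\subsection{Markings}

A {\em marking} of a surface $S$ is a birational map $\mu\colon S\rat\PP^2$. If $T\to S$ is a birational morphism, we also view $\mu$ as a marking of $T$.

\begin{Def}\label{def N}
Let $\mu$ be a marking of $S$ and $\gamma$ a birational involution of $S$. We call $\mu\gamma\mu^{-1}$ a {\em de Jonqui\`eres involution} if $S$ is a conic bundle whose fibration is preserved by $\gamma$. We call it a {\em Geiser} (resp.\ {\em Bertini}) {\em involution} if $S$ and $\gamma$ are as in Lemma~\ref{lem dP}~(\ref{dP3}) with $n=2$ (resp.\ $n=1$).

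Let $N\subset\Bir_k(\PP^2)$ be the subgroup generated by all these involutions. Two markings of $S$ are {\em equivalent}, written $\mu\sim\mu'$, if $\mu'\mu^{-1}\in N$.
\end{Def}

By definition, $\mu\gamma\sim\mu$ for every marking $\mu$ and every $\gamma$ of one of the three kinds.

\begin{Lem}\label{lem pencil}
The group $N$ contains $\PGL_3(k)$. Two markings $\mu,\mu'$ are equivalent if $\lambda\mu=\lambda'\mu'$ for some linear projections $\lambda,\lambda'\colon\PP^2\rat\PP^1$.
\end{Lem}

\begin{proof}
Over any field, a non-scalar invertible $2\times2$ matrix is conjugate to a matrix
\[\begin{pmatrix}0&a\\1&b\end{pmatrix}=\begin{pmatrix}0&-a\\1&0\end{pmatrix}\begin{pmatrix}1&b\\0&-1\end{pmatrix},\]
and both factors have scalar square. The group of Cremona transformations preserving the pencil of lines through a rational point is $\PGL_2(k(t))\rtimes\PGL_2(k)$. It is therefore generated by involutions, and so it lies in $N$. Elementary and diagonal matrices fix a rational point, hence $\PGL_3(k)\subset N$. Finally, $\mu'\mu^{-1}$ preserves a pencil of lines after composition with a linear map.
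\end{proof}

A {\em line class} on $S$ is the pull-back $h$ of the class of a line by a birational morphism $S\to\PP^2$. It satisfies $h\cdot\kappa_S=3$, and it determines the morphism up to $\PGL_3(k)$. So we may speak of equivalent line classes.

\begin{Lem}\label{lem Geiser}
Let $h,h'$ be line classes on a del Pezzo surface $S$. Then $h\sim h'$ in each of the following cases:
\begin{enumerate}
\item $S$ has degree $2$ and $h+h'=3\kappa_S$;
\item $S$ has degree $3$ and $h+h'=2\kappa_S$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu,\mu'$ be corresponding morphisms. In case (1), Lemma~\ref{lem dP}~(\ref{dP3}) gives $\gamma^*h=h'$, so $\mu'\sim\mu\gamma\sim\mu$.

In case (2), blow up a general rational point $x$, with exceptional curve $e$. We get a del Pezzo surface of degree $2$, whose involution satisfies
\[\gamma^*(h-e)=2(\kappa_S-e)-(h-e)=h'-e.\]
The classes $h-e$ and $h'-e$ define the projections from $\mu(x)$ and $\mu'(x)$. Lemma~\ref{lem pencil} yields $\mu\gamma\sim\mu'$.
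\end{proof}

We are going to single out a non-empty set of {\em standard markings} on each Mori fibre space. This set will be stable under isomorphisms, and its members will be pairwise equivalent. A birational map $\chi\colon X\rat X'$ between Mori fibre spaces is called {\em neutral} if $s'\chi\sim s$ for standard markings $s$ of $X$ and $s'$ of $X'$. Isomorphisms of Mori fibre spaces are then neutral, and so are inverses and compositions of neutral maps. Our aim is to show that every link is neutral.

\section{Links between del Pezzo surfaces}\label{sec dP}

In this section, $X$ and $X'$ are Mori fibre spaces of Picard rank $1$, and $H$ and $H'$ are the ample generators of their Picard groups. By Theorem~\ref{thm BFSZ}~(\ref{B2}), the possibilities are
\[\begin{array}{c|cccc}
\kappa_X^2&9&8&6&5\\ \hline
\kappa_X&3H&2H&H&H\\
H^2&1&2&6&5\\
\kappa_X\cdot H&3&4&6&5
\end{array}\]

\subsection{The numerical data of a link}

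The list of degrees in the next lemma is known \cite{Isk96,BFSZ}. We derive it together with the identity that we need.

\begin{Lem}\label{lem table}
Let $X\leftarrow T\to X'$ be a link of type II and put $n=\kappa_T^2$. Then $T$ is a del Pezzo surface, and $H+H'=m\kappa_T$ for some integer $m$. If $n\geq3$, then up to exchanging $X$ and $X'$ we are in one of the following cases.
{\small
\[\begin{array}{c|ccccccccc}
(\kappa_X^2,\kappa_{X'}^2)&(8,9)&(5,9)&(6,8)&(8,5)&(9,9)&(9,9)&(8,8)&(6,6)&(6,6)\\ \hline
n&7&4&5&3&6&3&4&4&3\\
m&1&2&2&3&1&2&2&3&4
\end{array}\]}
\end{Lem}

\begin{proof}
Let $E\neq E'$ be the two exceptional curves. Outside the finite set $E\cap E'$, the surface $T$ is locally isomorphic to $X$ or $X'$, and these are geometrically normal. As $T_{\bar k}$ is Cohen--Macaulay, it is normal.

The lattice $\Pic(T)=\Z H\oplus\Z E$ has discriminant $-\Delta$, where $\Delta=H^2(\kappa_X^2-n)$. The class
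\[u=H-\frac{\kappa_X\cdot H}{n}\,\kappa_T\]
is orthogonal to $\kappa_T$, and $u^2=-\Delta/n$. The same is true for the class $u'$ defined by $X'$, so $u'=\pm u$. Since $H$ and $H'$ span the nef cone and $\kappa_T$ lies in its interior, we have $u'=-u$. Thus
\[H+H'=m\kappa_T,\qquad m=\frac{\kappa_X\cdot H+\kappa_{X'}\cdot H'}{n}.\]
The class $\kappa_T=\kappa_X-E$ is primitive, so $m$ is an integer.

For $\kappa_X^2=9,8,6,5$, the number $\Delta$ equals $9-n$, $2(8-n)$, $6(6-n)$, $5(5-n)$ respectively. If $\kappa_X^2\neq\kappa_{X'}^2$, two of these expressions agree, and this gives the first four columns. If $\kappa_X^2=\kappa_{X'}^2$, then $n$ divides $6,8,12,10$ respectively. Together with $3\leq n<\kappa_X^2$, this gives the other five.
\end{proof}

\subsection{Standard markings}

We call a link $X\rat X'$ of type II {\em descending} if it blows up a rational point of $X$. The descending links are those in the first three columns of Lemma~\ref{lem table}. If $X\not\simeq\PP^2$ and the blow-up of a rational point of $X$ is del Pezzo, then this blow-up gives a link, which is descending by Theorem~\ref{thm BFSZ}~(\ref{B4}). By Lemma~\ref{lem dP}~(\ref{dP2}), this applies to a general rational point.

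\begin{Def}
A {\em standard marking} of $X$ is a composition of zero, one or two descending links, followed by an isomorphism onto $\PP^2$.
\end{Def}

\begin{Lem}\label{lem classes}
Let $S$ be a del Pezzo surface, and let $S\to X$ be a birational morphism that factors through the blow-up of distinct rational points $x_1,\dots,x_r\in X$. Denote by $e_i\in\Pic(S)$ the pull-back of the exceptional curve above $x_i$. Then the following are line classes of standard markings of $X$ whose first centre is $x_i$:
\[H-e_i\ \ \text{if }\kappa_X^2=8,\qquad H-2e_i\ \ \text{if }\kappa_X^2=5,\qquad H-2e_i-e_j\ \ \text{if }\kappa_X^2=6,\ j\neq i.\]
If $\kappa_X^2=6$, then $H-2e_i$ is the hyperplane class of the quadric obtained by the descending link at $x_i$.
\end{Lem}

\begin{proof}
The blow-up of $x_i$ is del Pezzo by Lemma~\ref{lem dP}~(\ref{dP1}), so it gives a descending link. The identity $H+H'=m(\kappa_X-e_i)$ gives $H'=H-e_i$ in degree $8$, and $H'=H-2e_i$ in degrees $5$ and $6$.

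In degree $6$, the link contracts a curve onto a point of degree $3$ of a quadric $Q$. This curve has no rational points, so it does not contain $x_j$. Hence $S\to Q$ factors through the blow-up of $x_j\in Q$, and we apply the case of degree $8$.
\end{proof}

\begin{Prop}\label{prop standard}
All standard markings of $X$ are equivalent. If $X$ is a quadric, they are also equivalent to the projection from any rational point of $X$.
\end{Prop}

\begin{proof}
For $\PP^2$ this is Lemma~\ref{lem pencil}. On a quadric, a standard marking is the projection from a rational point. The projections from two distinct rational points both send the pencil of planes through these points to a pencil of lines, so Lemma~\ref{lem pencil} applies again.

In degrees $5$ and $6$, the equivalence class of a standard marking therefore depends only on its first centre $x_1$. It suffices to compare $x_1$ with a general rational point $x_2$. The blow-up of $x_1$ is del Pezzo by Lemma~\ref{lem table}.

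In degree $5$, blowing up $x_2$ as well gives a del Pezzo surface $S$ of degree $3$, and
\[(H-2e_1)+(H-2e_2)=2\kappa_S.\]
In degree $6$, we blow up $x_2$ and then a further general rational point $x_3$. Again we get a del Pezzo surface $S$ of degree $3$, and
\[(H-2e_1-e_3)+(H-2e_2-e_3)=2\kappa_S.\]
In both cases the claim follows from Lemmas~\ref{lem classes} and~\ref{lem Geiser}.
\end{proof}

\subsection{The links are neutral}

\begin{Prop}\label{prop dP}
Every link of type II between Mori fibre spaces of Picard rank $1$ is neutral.
\end{Prop}

\begin{proof}
Let $\eta\colon T\to X$ and $\eta'\colon T\to X'$ be the two blow-ups, and put $n=\kappa_T^2$.

Suppose that $n\leq2$. The involution $\gamma$ of $T$ acts non-trivially on $\Pic(T)$, so it exchanges the two extremal rays. Hence $\eta'=\alpha\eta\gamma$ for an isomorphism $\alpha\colon X\to X'$. If $s'$ is a standard marking of $X'$, then $s'\alpha$ is one of $X$, and $s'\eta'=s'\alpha\eta\gamma\sim s'\alpha\eta$. So the link is neutral.

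Suppose that $n\geq3$. Descending links are neutral by definition, which leaves the last six columns of Lemma~\ref{lem table}. Blow up $r$ general rational points of $T$, one after the other. As long as $n-r\geq2$, the result $S$ is a del Pezzo surface of degree $n-r$, with $\kappa_S=\kappa_T-e_1-\dots-e_r$. For five of the columns we choose $r$ and two line classes $h,h'$ as follows, and we compute $h+h'$ from $H+H'=m\kappa_T$.
{\small
\[\begin{array}{c|c|c|c|c|c|c}
(\kappa_X^2,\kappa_{X'}^2)&n&r&h&h'&\kappa_S^2&h+h'\\ \hline
(8,5)&3&1&H-e_1&H'-2e_1&2&3\kappa_S\\
(9,9)&6&3&2H-e_1-e_2-e_3&2H'-e_1-e_2-e_3&3&2\kappa_S\\
(9,9)&3&0&H&H'&3&2\kappa_S\\
(8,8)&4&1&H-e_1&H'-e_1&3&2\kappa_S\\
(6,6)&4&2&H-2e_1-e_2&H'-e_1-2e_2&2&3\kappa_S
\end{array}\]}%
In each row, $h$ is equivalent to a standard marking of $X$, and $h'$ to one of $X'$. This is clear in the third row, and it is Lemma~\ref{lem classes} in the first, fourth and fifth. In the second row, $h$ defines a quadratic map with three rational base-points. It sends the pencil of lines through any of them to a pencil of lines, so $h\sim H$ by Lemma~\ref{lem pencil}, and likewise $h'\sim H'$. Lemma~\ref{lem Geiser} gives $h\sim h'$ in every row, so these links are neutral.

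In the remaining case, $\kappa_X^2=\kappa_{X'}^2=6$, $n=3$ and $m=4$. We take $r=1$, so that $S$ has degree $2$. By Lemma~\ref{lem classes}, the classes $H-2e_1$ and $H'-2e_1$ define morphisms from $S$ onto quadrics $Q$ and $Q'$, which are obtained from $X$ and $X'$ by descending links. We have
\[\gamma^*(H-2e_1)=4\kappa_S-(H-2e_1)=H'-2e_1.\]
So the two morphisms differ by $\gamma$ and an isomorphism. The argument used for $n\leq2$ shows that $Q\rat Q'$ is neutral, and hence so is $X\rat X'$.
\end{proof}

\section{Links between conic bundles}\label{sec cb}

\subsection{Standard markings and elementary transformations}

Let $\pi\colon X\to\PP^1$ be a conic bundle of degree $5$ or $6$. By Theorem~\ref{thm BFSZ}~(\ref{B3}) and~(\ref{B4}), its other extremal contraction $X\to W$ is the blow-up of a point $z$. In degree $5$ we have $W\simeq\PP^2$ and $\deg z=4$. In degree $6$, the surface $W$ is a quadric and $\deg z=2$.

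\begin{Def}
A {\em standard marking} of $X$ is the composition of $X\to W$ with a standard marking of $W$. A {\em standard marking} of a Hirzebruch surface $\pi\colon\FF_n\to\PP^1$ is a marking $\mu$ such that $\pi=\lambda\mu$ for some linear projection $\lambda$.
\end{Def}

The standard markings of a conic bundle are pairwise equivalent by Proposition~\ref{prop standard} and Lemma~\ref{lem pencil}.

\begin{Lem}\label{lem easy}
Links of type I, III and IV are neutral, and so are elementary transformations between Hirzebruch surfaces.
\end{Lem}

\begin{proof}
The map $\FF_0\rat\PP^2$ that is the identity on the affine plane is a standard marking for both rulings, which settles type IV. The other cases hold by definition.
\end{proof}

The next lemma is classical over perfect fields. We include the proof to show that inseparability causes no trouble.

\begin{Lem}\label{lem elm}
Let $\psi\colon X\rat X'$ be a birational map of conic bundles over $\PP^1$ that is an isomorphism above the complement of a finite set $B\subset\PP^1$. Then $\psi$ is a composition of isomorphisms and of elementary transformations above points of $B$.

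If an elementary transformation blows up a point $p$ above $b\in\PP^1$, then $k(p)=k(b)$, and the fibre above $b$ is integral and smooth over $k(b)$ at $p$.
\end{Lem}

\begin{proof}
Let $X\leftarrow Z\to X'$ be a resolution of $\psi$ of minimal Picard rank. We use induction on this rank. If it is $2$, then $\psi$ is an isomorphism. Otherwise, $Z\to X'$ contracts a curve $C$ with $C^2<0$ and $\kappa_Z\cdot C>0$. By minimality, $C$ is not contracted by $Z\to X$. So it is the strict transform of the integral curve $C_0\subset X$ with $\pi^*b=lC_0$, for some $b\in\PP^1$ and $l\geq1$.

Since $C_0^2=0$, some point $p\in C_0$ is blown up, and in particular $b\in B$. Let $\nu$ be the multiplicity of $C_0$ at $p$ and put $\delta=\deg b$. Both $k(p)$ and $H^0(C,\OO_C)$ contain $k(b)$, so
\[\delta\leq\kappa_Z\cdot C\leq\kappa_X\cdot C_0-\nu\deg p\leq\frac{2\delta}{l}-\nu\delta.\]
Thus $l=\nu=1$ and $k(p)=k(b)$. The fibre is integral, and it is regular at the $k(b)$-rational point $p$, hence smooth there. Applied to an elementary transformation, this proves the second claim.

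On the blow-up of $p$, the strict transform of $C_0$ has self-intersection $-\delta$ and canonical degree $-\delta$. Contracting it gives an elementary transformation $X\rat X_1$ above $b$. Both $Z\to X_1$ and $Z\to X'$ factor through the contraction of $C$, so the induction hypothesis applies to $X_1\rat X'$.
\end{proof}

We call $\delta=\deg b$ the {\em degree} of the elementary transformation. The transformation and its inverse both blow up a point of degree $\delta$, so it preserves the degree of the surface.

\subsection{Descent by reflections}

Let $X\to W$ be as above, with exceptional curve $E$, and let $H$ be the hyperplane class of $W$. The class $F$ of a fibre above a rational point is nef and satisfies $F^2=0$ and $\kappa_X\cdot F=2$. This gives $F=2H-E$ in degree $5$, and $F=H-E$ in degree $6$. In both cases $F\cdot H$ and $F\cdot E$ are even, so $\pi$ has no section.

Thus $\pi$ is given by a pencil of conics in $\PP^2$, respectively by a pencil of plane sections of the quadric. The base scheme of the pencil has length $\deg z$ and contains $z$, so it equals $z$, and $X$ is the total space of the pencil. In other words, $X$ is the zero locus of a quadratic form $q\colon\EE\to\OO_{\PP^1}(\varepsilon)$ in the bundle of lines in $\EE$, where
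\[(\EE,\varepsilon)=\begin{cases}(\OO^{\oplus3},\,1)&\text{if }\kappa_X^2=5,\\ (\OO^{\oplus2}\oplus\OO(-1),\,0)&\text{if }\kappa_X^2=6.\end{cases}\]

\begin{Lem}\label{lem reflection}
Let $\chi\colon X\rat X'$ be an elementary transformation of degree $\delta$. Suppose that $\kappa_X^2=5$, or that $\kappa_X^2=6$ and $\delta\geq2$. Then there is a birational involution $\sigma$ of $X$ over $\PP^1$ such that $\chi\sigma$ is a composition of isomorphisms and of elementary transformations of degree less than $\delta$.
\end{Lem}

\begin{proof}
Let $p$ be the point blown up by $\chi$, and $b=\pi(p)$. By Lemma~\ref{lem elm}, the point $p$ is a $k(b)$-line in the fibre of $\EE(\delta-1)$ at $b$. The restriction map
\[H^0(\PP^1,\EE(\delta-1))\longrightarrow\EE(\delta-1)\otimes k(b)\]
is injective, since its kernel is $H^0(\PP^1,\EE(-1))=0$. Over $k$, its image has codimension $1-\varepsilon$, while the line $p$ has dimension $\delta>1-\varepsilon$. So there is a global section $v$ of $\EE(\delta-1)$ whose value at $b$ spans $p$.

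The section $q(v)$ of $\OO(2\delta-2+\varepsilon)$ is non-zero, because $\pi$ has no section. It vanishes at $b$ and has degree less than $2\delta$. Therefore its zero at $b$ is simple, and all its other zeros have degree less than $\delta$.

Let $\beta(\xi,\zeta)=q(\xi+\zeta)-q(\xi)-q(\zeta)$. The reflection
\[\sigma(\xi)=\xi-\frac{\beta(\xi,v)}{q(v)}\,v\]
preserves $q$ and has square equal to the identity, also in characteristic $2$. It induces a birational map of $X$ over $\PP^1$, which is an isomorphism wherever $q(v)\neq0$. By Lemma~\ref{lem elm}, it remains to show that $\chi\sigma$ is an isomorphism above $b$. This will also show that $\sigma$ is not the identity.

We work over the local ring of $\PP^1$ at $b$ and trivialise $\OO(1)$, so that $\tau=q(v)$ is a uniformiser. As the fibre is smooth at $p$, there is $w\in\EE_b$ with $\beta(v,w)=1$. The Gram determinant $4\tau q(w)-1$ of $v,w$ is a unit, so their span has an orthogonal complement. In a basis consisting of $v$, $w$ and a generator of this complement, we have $p=[1:0:0]$ and
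\[q=\tau x_0^2+x_0x_1+ax_1^2+cx_2^2,\qquad \sigma=[-(\tau x_0+x_1):\tau x_1:\tau x_2].\]
Here $c$ is a unit because the fibre is integral. It follows that $p$ is the only common zero on $X$ of the three components of $\sigma$.

Put $x_0=1$ and let $\mathfrak m$ be the maximal ideal of $\OO_{X,p}$. On $X$ we have $\tau+x_1=-ax_1^2-cx_2^2\in\mathfrak m^2$, so $\mathfrak m=(\tau,x_2)$. Modulo $\mathfrak m^3$, the components of $\sigma$ are
\[a\tau^2+cx_2^2,\qquad-\tau^2,\qquad\tau x_2.\]
By Nakayama's lemma, the components generate $\mathfrak m^2$. Hence $\sigma$ lifts to a proper birational morphism from the blow-up of $p$ onto $X$. The formula shows that this morphism contracts the strict transform of the fibre. Being surjective, it does not contract the exceptional curve. So, above $b$, it agrees up to an isomorphism with the contraction onto $X'$. This says that $\chi\sigma^{-1}=\chi\sigma$ is an isomorphism above $b$.
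\end{proof}

\begin{Prop}\label{prop cb}
Every elementary transformation $\chi\colon X\rat X'$ between conic bundles of degree $5$ or $6$ is neutral.
\end{Prop}

\begin{proof}
We use induction on the degree $\delta$ of $\chi$.

Suppose first that $\kappa_X^2=6$ and $\delta=1$. Write $X\leftarrow Y\to X'$ for the blow-ups of the rational points $p,p'$, and $e,e'$ for their exceptional curves. Let $W,W'$ be the two quadrics, with hyperplane classes $H,H'$. The curve $E$ has no rational points, so $p$ is a point of $W$, and $H-e$ is the line class of the projection from $p$. Since $\kappa_X=2H-E=H+F$, and by symmetry, we have
\[H-e=\kappa_Y-F=H'-e'.\]
So the projections of $W$ from $p$ and of $W'$ from $p'$ agree on $Y$ up to a linear map. By Proposition~\ref{prop standard}, $\chi$ is neutral.

In all other cases Lemma~\ref{lem reflection} applies, and $\chi\sigma$ is neutral by induction. The map $\sigma$ is neutral, because any marking conjugates it to a de Jonqui\`eres involution. Hence $\chi=(\chi\sigma)\sigma$ is neutral.
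\end{proof}

\begin{Rmk}
We did not assume that the conic bundles are geometrically normal, and they need not be. Over $\FF_2(s,t)$, the blow-up of the point $\{x^2=s,\ y^2=t\}$ of the plane is a conic bundle all of whose geometric fibres are double lines. By Lemma~\ref{lem elm}, it admits no elementary transformation.
\end{Rmk}

\section{Generators and abelianisation of $\Bir_k(\PP^2)$}\label{sec end}

\subsection{The generators}

\begin{proof}[Proof of Theorem~\ref{thm main}~(\ref{main1}) and (\ref{main2})]
Finite fields are perfect, so they are covered by \cite{LS24}. Let $k$ be infinite. Every link is neutral by Proposition~\ref{prop dP}, Lemma~\ref{lem easy} and Proposition~\ref{prop cb}. By Theorem~\ref{thm BFSZ}~(\ref{B1}), every $f\in\Bir_k(\PP^2)$ is neutral. The identity is a standard marking of $\PP^2$, so this means that $f\in N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor higher}]
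The stabilisers of the two families are isomorphic to
\[\Bir_{k(t)}(\PP^2)\rtimes\PGL_2(k)\quad\text{and}\quad\Bir_{k(s,t)}(\PP^2)\rtimes\Bir_k(\PP^2).\]
All four factors are generated by involutions, by Theorem~\ref{thm main}~(\ref{main1}) and the proof of Lemma~\ref{lem pencil}.
\end{proof}

\subsection{The abelianisation}

Let $k$ be imperfect of characteristic $p$. It is then infinite, and $\Bir_k(\PP^2)$ has cardinality $|k|$. By Theorem~\ref{thm main}~(\ref{main1}), the abelianisation is a vector space over $\Z/2\Z$ of dimension at most $|k|$. To bound the dimension from below, we count elementary transformations modulo $2$ above each orbit of points of the base. Quotients of this kind go back to \cite{Zim18}, and the argument with relations is that of \cite{Sch22} and \cite[Theorem E]{BFSZ}.

We use the second half of the Sarkisov program \cite[\S3]{BFSZ}, which for perfect fields is in \cite{LZ20}. It says that all relations between links and isomorphisms follow from trivial and elementary relations. The {\em trivial} relations compose isomorphisms, absorb an isomorphism into a link, or cancel a link with its inverse. An {\em elementary} relation comes from a contraction $T\to B$, where $B$ is a point or $\PP^1$, the class $\kappa_T$ is ample over $B$, and the relative Picard rank is $3$. It states that the cycle of links dominated by $T$ over $B$ composes to the identity.

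Let $\Omega$ be the set of $\PGL_2(k)$-orbits of closed points of $\PP^1$ of degree at least $8$.

\begin{Lem}\label{lem quotient}
There is a surjective homomorphism $\Bir_k(\PP^2)\to\bigoplus_\Omega\Z/2\Z$.
\end{Lem}

\begin{proof}
Send an elementary transformation above a point $b$ of degree at least $8$ to the basis vector indexed by the orbit of $b$. Send all other links and all isomorphisms to $0$. This respects the trivial relations.

Consider an elementary relation given by $T\to B$. Suppose that $B$ is a point and that $X\leftarrow Y\to X'$ is an elementary transformation in the relation. Then $\kappa_Y$ is ample, so the transformation has degree $\kappa_X^2-\kappa_Y^2\leq7$ and contributes $0$. Suppose that $B=\PP^1$. The fibre above a point $b$ has anticanonical degree $2\deg b$, and each of its components has anticanonical degree at least $\deg b$. So $T$ has exactly two reducible fibres, each with two components. The relation consists of four elementary transformations, two above each of these points, and their contributions cancel.

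We obtain a homomorphism on the groupoid of birational maps between Mori fibre spaces, hence on $\Bir_k(\FF_0)\simeq\Bir_k(\PP^2)$. Let $P\in k[x]$ be irreducible of degree at least $8$, with zero $b$. The map $(x,y)\mapsto(x,P(x)y)$ of $\FF_0$ is an elementary transformation above $b$, followed by a map that is an isomorphism away from the fibre $x=\infty$. By Lemma~\ref{lem elm}, its image is the basis vector indexed by the orbit of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}~(\ref{main3})]
By Lemma~\ref{lem quotient}, it remains to show that $|\Omega|\geq|k|$. Choose $a\in k\setminus k^p$ and put $\alpha=a^{1/p^3}$, so that $k(\alpha)$ has degree $p^3\geq8$ over $k$. Every proper subextension lies in $k(\alpha^p)$. So, for each $\lambda\in k$, the element $\theta_\lambda=\alpha+\lambda\alpha^2$ generates $k(\alpha)$. It defines a closed point $b_\lambda\in\PP^1$ of degree $p^3$, whose only geometric point is $\theta_\lambda$.

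Suppose that $b_\lambda$ and $b_{\lambda'}$ lie in the same orbit. Then
\[(c_3\theta_\lambda+c_4)\,\theta_{\lambda'}=c_1\theta_\lambda+c_2\]
for some $c_i\in k$ with $c_1c_4\neq c_2c_3$. Both sides have degree at most $4$ in $\alpha$, so they are equal as polynomials in $\alpha$. Comparing degrees gives $c_3=0$, and the coefficients of $\alpha$ and $\alpha^2$ then give $c_1=c_4\neq0$ and $\lambda=\lambda'$. The points $b_\lambda$ thus lie in $|k|$ distinct orbits.
\end{proof}

\end{document}
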